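\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{Minimal linearizations of matrix polynomials\\ in two variables}
\author{Claude}
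\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an $m\times m$ matrix of polynomials of degree $d$ in $x,y$ over an
infinite field $k$. A linearization of $P$ is a pencil $L_0+xL_1+yL_2$ that is
unimodularly equivalent to $\diag(P,I)$. The smallest general construction in
the literature has size $(2d-1)m$. We find the least possible size for the
generic $P$.
\begin{uthm}
Let $\delta$ be the determinant of the degree $d$ part of $P$. If $\delta$ is
nonzero and squarefree, then $P$ has a linearization over $k$ of size
\begin{equation*}
md+d-1.
\end{equation*}
If $\delta$ is irreducible over $k$, then $P$ has no smaller one.
\end{uthm}\noindent
For a quadratic two-parameter eigenvalue problem this replaces $3m$ by $2m+1$.
The excess of the size over $md$ is governed by the number of rows in the Betti
tables of the sheaves on $\PP^2$ that extend the cokernel of $P$
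(Theorem~\ref{main}). We obtain the pencil by gluing such a sheaf to a sheaf of
rank one on a multiple of the line at infinity.\par
We also show that for squarefree $\delta$ the size $md$ suffices over $\mathbb C$,
and $md+1$ over $\mathbb R$ (Corollary~\ref{realcomplex}), and that for
$md\ge 5$ no formula in radicals improves on $md+d-1$ (Theorem~\ref{generic}).
\end{abstract}

\section{Introduction}

Fix an infinite field $k$, put $S=k[x,y]$, and let $P$ be an $m\times m$ matrix
of degree $d$ over $S$. A \emph{pencil} of size $N$ is a matrix
$L=L_0+xL_1+yL_2$, where the $L_i$ are $N\times N$ matrices over $k$. It is a
\emph{linearization} of $P$ if
\begin{equation}\label{deflin}
ULV=\diag(P,I_{N-m})\quad\text{for some } U,V\in \mathrm{GL}_N(S).
\end{equation}
We ask how small $N$ can be. The question comes from polynomial two-parameter
eigenvalue problems $P_1(x,y)v_1=0$, $P_2(x,y)v_2=0$. These are solved by
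linearizing both equations and passing to an ordinary eigenvalue problem, whose
size is the product of the sizes of the two pencils \cite{MP,HMP}.\smallskip\par
In one variable the companion pencil has size $md$, which is the degree of
$\det P$ when the leading coefficient is invertible \cite{GLR}. In two variables
the known sizes are larger. A.~Muhi\v c and B.~Plestenjak gave linearizations of
size $3m$ for $d=2$, and $\binom{d+1}{2}m$ in general \cite{MP}; the quadratic
case was studied further in \cite{HMP}. B.~Plestenjak and M.~Hochstenbach reduced
the size to about $d^2m/4$ \cite{PH}. Then A.~Boralevi, J.~van Doornmalen,
J.~Draisma, M.~Hochstenbach and B.~Plestenjak found a pencil of size $2d-1$ for
$m=1$ \cite{BDDHP}, whose block form has size $(2d-1)m$. To our knowledge no
smaller general construction has been given for $m,d\ge2$, and the only lower
bound known there is $md$.\par
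Write $P_\infty$ for the degree $d$ part of $P$, and suppose that the binary form
$\delta=\det P_\infty$ is not zero. We prove (Theorem~\ref{main}) that $P$ has a
linearization over $k$ of size
\begin{equation*}
md+g(d-1),
\end{equation*}
where $g$ is the largest geometric multiplicity of an eigenvalue of $P_\infty$.
Here $g=1$ whenever $\delta$ is squarefree, and the bound $(2d-1)m$ is the extreme
case $g=m$. We also prove that $md+d-1$ is the least size whenever $\delta$ is
irreducible over $k$. This applies to the matrix polynomial with indeterminate
coefficients, so it settles the question for all constructions that use only
field operations on the coefficients of $P$. Throughout we allow the columns of
$P$ to have different degrees.\par
The proofs compare two ways of extending the module $\coker P$ to a sheaf on
$\PP^2$. A pencil gives an extension whose Betti table has a single row, but
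whose support contains the line at infinity with multiplicity $N-md$. The
extensions whose support does not contain that line, which we call
\emph{completions}, usually have several rows. We show that one may trade rows
for copies of the line, in both directions (Propositions~\ref{lower}
and~\ref{glue}). In Section~\ref{fields} we use this to see how the least size
drops when $\delta$ factors over $k$ (Theorem~\ref{factors}), and to treat
formulas in radicals (Theorem~\ref{generic}).\smallskip\par
The relation between linear determinantal representations of a plane curve and
sheaves without cohomology goes back to A.~C.~Dixon \cite{Di}. We use it in the
form given by A.~Beauville \cite{Be} and by D.~Eisenbud and F.-O.~Schreyer
\cite{ES}. For $m=1$ and $k=\mathbb C$ it gives representations of size $d$, and
B.~Plestenjak has given an algorithm for them that uses roots of univariate
polynomials \cite{Pl}. For $m=1$ our upper bound is that of \cite{BDDHP}. The
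gluing step needs a nested sequence of finite subsets of a line, chosen so that
certain spaces of functions are complementary to given subspaces. This device is
the one A.~Iarrobino used to find a graded ideal of $k[x,y]$ in the most special
Betti stratum that meets given spaces of forms in zero \cite[Lemma 3.3]{Ia}; we
prove the version we need as Lemma~\ref{nested}.\par
Our pencils depend rationally, but not linearly, on the coefficients of $P$. In
Remark~\ref{limits} we discuss the narrower class of pencils with linear
dependence, for which we do not determine the least size.

\section{Linearizations and sheaves on $\PP^2$}\label{mainsect}

In Section~\ref{widthsect} we bound the size of a linearization from below by
the widths of the completions of $P$. In Section~\ref{gluesect} we construct
linearizations from completions, and prove Theorem~\ref{main}.\par
Let $R=k[x,y,z]$, let $\ell\subset\PP^2_k$ be the line $z=0$, and identify
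$\PP^2\setminus \ell$ with $\Af^2=\operatorname{Spec} S$.

\begin{definition}\label{setup}
Let the $j$-th column of $P$ have degree $d_j\ge1$, and put
\begin{equation*}
n=d_1+\cdots+d_m,\qquad d=\max_j d_j.
\end{equation*}
We denote by $P^h$ the matrix over $R$ obtained by homogenizing the $j$-th column
to degree $d_j$, and we let
\begin{equation*}
P_\infty=P^h(x,y,0),\qquad f=\det P^h,\qquad \delta=\det P_\infty=f(x,y,0).
\end{equation*}
We assume from now on that $\delta\ne0$. Then $\det P$ has degree $n$, and the
curve $C$ defined by $f$ does not contain $\ell$. We set
\begin{equation}\label{resP}
0\to\bigoplus_{j=1}^m\cO(-d_j)\xrightarrow{P^h}\cO^m\to\cP\to0.
\end{equation}
\end{definition}\noindent
As $k$ is infinite, we may assume after a linear change of $x,y$ that $y$ does not
divide $\delta$. Then $C\cap\ell$ lies in the chart $y\neq0$, where we use the
coordinates
\begin{equation*}
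t=x/y,\qquad s=z/y,
\end{equation*}
and trivialize $\cO(1)$ by $y$. We let $g$ be the least number of generators of the
$k[t]$-module $\coker P_\infty(t,1)$. By the Smith normal form, $g$ is the largest
corank of $P_\infty$ at a point of $\PP^1(\bar k)$, and $g=1$ if $\delta$ is
squarefree.\par
We call a nonzero coherent sheaf on $\PP^2$ \emph{pure} if each of its associated
points is the generic point of a curve. Its multiplicity is
$\mult\cF=\chi(\cF)-\chi(\cF(-1))$. A nonzero cokernel of an injective map between
vector bundles of the same rank is pure, by the Auslander--Buchsbaum formula.

\begin{definition}
For a pure sheaf $\cF$ we let
\begin{align*}
\alpha(\cF)&=\min\{i\mid H^0(\cF(i))\ne0\},\\
\rho(\cF)&=\min\{i\mid H^1(\cF(i-1))=0\},
\end{align*}
and we call $w(\cF)=\rho(\cF)-\alpha(\cF)$ the \emph{width} of $\cF$.
\end{definition}\noindent
A general linear form is a nonzerodivisor on $\cF$, with cokernel of finite
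length. So $H^0(\cF(i))\neq0$ exactly for $i\ge\alpha(\cF)$, and
$H^1(\cF(i-1))=0$ exactly for $i\ge\rho(\cF)$. The module
$\Gamma_*(\cF)=\bigoplus_iH^0(\cF(i))$ is finitely generated, of dimension and depth
two. It therefore has a minimal resolution
\begin{equation}\label{minres}
0\to\bigoplus_{j=1}^rR(-b_j)\to\bigoplus_{i=1}^rR(-a_i)\to\Gamma_*(\cF)\to0.
\end{equation}
Here $\alpha(\cF)=\min a_i$, and $\rho(\cF)=\max\{a_i,\,b_j-1\}$ is the
Castelnuovo--Mumford regularity \cite[Chapter 4]{Ei}. Thus $w(\cF)+1$ is the number
of rows of the Betti table, and $w(\cF)$ does not change when $\cF$ is twisted. We
recall the case of one row.

\begin{lemma}\label{ulrich}{\rm(See \cite{Be,ES}.)}
Let $\cC$ be a pure sheaf of multiplicity $N$. There is an exact sequence
\begin{equation}\label{linres}
0\to\cO(-1)^N\to\cO^N\to\cC\to0
\end{equation}
if and only if $H^0(\cC(-1))=H^1(\cC(-1))=0$. In that case the map $\cO^N\to\cC$
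may be given by any basis of $H^0(\cC)$.
\end{lemma}
\begin{proof}
The sheaves $\cO(-1)$ and $\cO(-2)$ have no cohomology, so \eqref{linres} implies
the vanishing. Conversely, the vanishing gives $\alpha(\cC)\ge0\ge\rho(\cC)$. By
minimality every $a_i$ in \eqref{minres} is then $0$ and every $b_j$ is $1$, and
$r=h^0(\cC)=N$.
\end{proof}

\subsection{Completions and their widths}\label{widthsect}

\begin{definition}
A pencil $L$ is a \emph{linear presentation} of $P$ if $\coker L\cong\coker P$ as
$S$-modules. A \emph{completion} of $P$ is a coherent sheaf $\cF$ on $\PP^2$ on
which $z$ is a nonzerodivisor, and whose restriction to $\Af^2$ is isomorphic to
the sheaf of $\coker P$.
\end{definition}\noindent
Every linearization is a linear presentation, and $\cP$ is a completion. The
associated points of a completion all lie in $\Af^2$. Hence a completion is pure,
is annihilated by $f$, and has multiplicity $n$.

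\begin{lemma}\label{completions}\leavevmode
\begin{enumerate}[i.]
\item\label{compi} We have $H^0(\cP)=k^m$, $\alpha(\cP)=0$ and $w(\cP)=d-1$.
\item\label{compii} Suppose that $\delta$ is squarefree. At each closed point
$p\in C\cap\ell$ the ring $\cO_{C,p}$ is a discrete valuation ring with parameter
$s$, and $\cP_p$ is free of rank one over it. Up to isomorphism the completions of
$P$ are the sheaves $\cP(D)$, where $D$ is a divisor on $C$ supported on
$C\cap\ell$.
\item\label{compiii} If $\delta$ is irreducible over $k$, every completion is
isomorphic to a twist $\cP(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{resP} we have $H^0(\cP(-1))=0$, $H^0(\cP)=k^m$, and
\begin{equation*}
H^1(\cP(i))=\ker\Big(\bigoplus_jH^2(\cO(i-d_j))\to H^2(\cO(i))^m\Big).
\end{equation*}
For $i=d-2$ the source is zero. For $i=d-3$ the source is nonzero and the target is
zero. So $\rho(\cP)=d-1$, which proves \eqref{compi}.\par
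If $\delta$ is squarefree, the scheme $C\cap\ell$ is reduced, so $s$ generates the
maximal ideal of the one-dimensional ring $\cO_{C,p}$. The module $\cP_p$ is
nonzero, has no $s$-torsion, and is cyclic since $g=1$. So it is free of rank one.
A completion $\cF$ embeds in the direct image of $\cP|_{\Af^2}$. It agrees with
$\cP$ away from $C\cap\ell$, and $\cF_p$ is a nonzero finitely generated submodule
of $\cP_p[1/s]$. Hence $\cF_p=s^{-i_p}\cP_p$ for an integer $i_p$, and
$\cF=\cP(\sum i_p\,p)$. Each such sheaf is a completion, and this proves
\eqref{compii}. If $\delta$ is irreducible, then $C\cap\ell$ is one closed point
$p$, which is the divisor of $z$ on $C$. So $\cP(ip)\cong\cP(i)$.
\end{proof}

\begin{proposition}\label{lower}
If $P$ has a linear presentation of size $N$, then it has a completion of width at
most $N-n$.
\end{proposition}
\begin{proof}
Let $L$ be the linear presentation. The ideal $(\det L)$ is the zeroth Fitting ideal
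of $\coker L$, so $\det L$ is a nonzero constant times $\det P$. Thus
$\kappa=N-n\ge0$, and the determinant of $L^h=zL_0+xL_1+yL_2$ is a nonzero constant
times $z^\kappa f$. Let $\cC$ be the cokernel of $L^h:\cO(-1)^N\to\cO^N$. It is pure,
and $z^\kappa f$ annihilates it. Let $\cT\subset\cC$ be the subsheaf of sections
supported on $\ell$. Then $\cF=\cC/\cT$ is a completion of $P$.\par
The only possible associated point of $\cT$ is the generic point of $\ell$, where $f$
does not vanish. So $f$ is a nonzerodivisor on $\cT$, and $z^\kappa\cT=0$. It follows
that the kernel of $z^\kappa:\cC(-\kappa)\to\cC$ is exactly $\cT(-\kappa)$. We obtain
\begin{equation*}
\cF(-\kappa)\hookrightarrow\cC\twoheadrightarrow\cF.
\end{equation*}
By Lemma~\ref{ulrich} the sheaf $\cC(-1)$ has no cohomology. The injection gives
$H^0(\cF(-\kappa-1))=0$. The surjection gives $H^1(\cF(-1))=0$, because
$H^2(\cT(-1))=0$. Hence $\alpha(\cF)\ge-\kappa$ and $\rho(\cF)\le0$, so
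$w(\cF)\le\kappa$.
\end{proof}

\subsection{Construction and least size of the linearizations}\label{gluesect}

We prepare for a converse to Proposition~\ref{lower} with the following variant of
\cite[Lemma 3.3]{Ia}.

\begin{lemma}\label{nested}
Let $Q$ be a $k[t]$-module annihilated by $\delta(t,1)$, with generators
$\sigma_1,\ldots,\sigma_\gamma$, and let $Q\supset H_0\supset\cdots\supset H_{w-1}$
be vector subspaces. There are finite sets $T_0\subset\cdots\subset T_{w-1}$ of pairs
$(a,u)$, with $1\le a\le\gamma$, $u\in k$ and $\delta(u,1)\ne0$, such that for each
$i$ the elements
\begin{equation*}
\frac{\sigma_a}{t-u},\qquad (a,u)\in T_i,
\end{equation*}
give a basis of $Q/H_i$.
\end{lemma}
\begin{proof}
Take distinct $u_1,\ldots,u_n\in k$ that are not roots of $\delta(t,1)$. By partial
fractions, the $1/(t-u_j)$ span the space of all $h/\prod_j(t-u_j)$ with $\deg h<n$.
So they span $k[t]/(\delta(t,1))$, and the $\sigma_a/(t-u_j)$ span $Q$. Choose from
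these a basis of $Q/H_0$. A family that is independent modulo $H_{i-1}$ is
independent modulo $H_i$, so we may enlarge it step by step.
\end{proof}

\noindent{\it Sheaves on a multiple line.} For $w\ge1$ let $\Lambda$ be the scheme
$z^w=0$, and let $\infty\in\ell$ be the point $y=0$. The two affine charts of
$\Lambda$ have the coordinates $t,s$ and $1/t,s/t$. So inside the constant sheaf
$k(t)[s]/(s^w)$ we have
\begin{equation*}
\cO_\Lambda=\bigoplus_{i=0}^{w-1}\cO_\ell(-i\infty)\,s^i.
\end{equation*}
Let $Z_0\subset\cdots\subset Z_{w-1}$ be finite subsets of $k$, possibly empty. We
view them as reduced divisors on $\ell$, through the coordinate $t$, and put
\begin{equation}\label{defD}
\cD(Z)=\bigoplus_{i=0}^{w-1}\cO_\ell(Z_i-\infty)\,s^i\ \subset\ k(t)[s]/(s^w).
\end{equation}

\begin{lemma}\label{lemD}
The sheaf $\cD(Z)$ is a pure $\cO_\Lambda$-module of multiplicity $w$, equal to
$\cO_\Lambda$ away from $Z_{w-1}\cup\{\infty\}$. We have $H^1(\cD(Z))=0$, and the
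functions $s^i/(t-u)$ with $0\le i<w$ and $u\in Z_i$ form a basis of $H^0(\cD(Z))$.
\end{lemma}
\begin{proof}
Since the $Z_i$ increase, we have
$\cO_\ell(-j\infty)\cdot\cO_\ell(Z_i-\infty)\subset\cO_\ell(Z_{i+j}-\infty)$ for
$i+j<w$. So $\cD(Z)$ is an $\cO_\Lambda$-module. It is locally free of finite rank
over $\cO_\ell$, hence coherent and pure. It equals $\cO_\Lambda$ on the stated open
set, and so has multiplicity $w$. Finally $\cO_\ell(Z_i-\infty)$ has degree at least
$-1$, and the $1/(t-u)$ with $u\in Z_i$ form a basis of its sections.
\end{proof}

\begin{proposition}\label{glue}
Let $\cF$ be a completion of $P$ with $\alpha(\cF)=0$ and width $w$. Suppose that the
$k[t]$-module $Q=H^0(\cF|_\ell)$ is generated by $\gamma$ elements.
\begin{enumerate}[i.]
\item\label{gluei} $P$ has a linear presentation of size $n+\gamma w$.
\item\label{glueii} If $\cF$ contains $\cP$ and equals $\cP$ on $\Af^2$, then $P$ has
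a linearization of that size.
\end{enumerate}
\end{proposition}
\begin{proof}
We will construct a pure sheaf $\cC\supset\cF$ of multiplicity $N=n+\gamma w$, equal to
$\cF$ on $\Af^2$, such that $\cC(-1)$ has no cohomology. For $w=0$ we take $\cC=\cF$. So
assume $w\ge1$, put $\cG=\cF(w-1)$, and consider
\begin{equation}\label{restrict}
0\to\cF(-1)\xrightarrow{z^w}\cG\to\cG|_\Lambda\to0.
\end{equation}
We have $H^1(\cG)=0$, because $\rho(\cF)=w$. The space $H=H^0(\cG)$ embeds in
$W=H^0(\cG|_\Lambda)$, because $\alpha(\cF)=0$.\par
The sheaf $\cG|_\Lambda$ is supported on the finite set $C\cap\ell$, and $W$ is a module
over $k[t,s]/(s^w)$ with $W/sW=Q$. As $s$ is a nonzerodivisor on $\cG$, multiplication
by $s^i$ identifies $Q$ with $s^iW/s^{i+1}W$ for $0\le i<w$. Let $H_i\subset Q$ be the
image of $H\cap s^iW$. We claim that
\begin{equation}\label{chain}
H_0\supset H_1\supset\cdots\supset H_{w-1}.
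\end{equation}
Indeed, an element of $H\cap s^{i+1}W$ with $i+1<w$ has the form $z^{i+1}h$, where
$h\in H^0(\cG(-i-1))$. The section $yz^ih$ lies in $H\cap s^iW$, and gives the same
element of $Q$.\par
Apply Lemma~\ref{nested} to \eqref{chain} and to generators
$\sigma_1,\ldots,\sigma_\gamma$ of $Q$. For each $a$ let $\cD_a$ be the sheaf
\eqref{defD} of the sets $Z_i=\{u\mid(a,u)\in T_i\}$, and let
$\tilde\sigma_a\in W$ lift $\sigma_a$. Near $C\cap\ell$ we have $\cD_a=\cO_\Lambda$, so
$1\mapsto\tilde\sigma_a$ defines a map $\cD_a\to\cG|_\Lambda$. These maps and the
surjection in \eqref{restrict} define $\cC$ by
\begin{equation}\label{defC}
0\to\cC(-1)\to\cG\oplus\bigoplus_{a=1}^\gamma\cD_a\to\cG|_\Lambda\to0.
\end{equation}
By Lemma~\ref{lemD}, a basis of $\bigoplus_aH^0(\cD_a)$ is sent to the elements
\begin{equation*}
s^i\,\frac{\tilde\sigma_a}{t-u}\in s^iW,\qquad 0\le i<w,\quad(a,u)\in T_i.
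\end{equation*}
For fixed $i$, their classes in $s^iW/s^{i+1}W=Q$ form a basis of a complement to $H_i$.
Hence the map
\begin{equation*}
H\oplus\bigoplus_aH^0(\cD_a)\to W
\end{equation*}
is an isomorphism on each graded piece of the filtration by powers of $s$, and so is an
isomorphism. The middle term of \eqref{defC} has no $H^1$. We conclude that
$H^0(\cC(-1))=H^1(\cC(-1))=0$. The sheaf $\cC(-1)$ has finite colength in a pure sheaf
of multiplicity $n+\gamma w$, so $\cC$ is pure of that multiplicity. By
\eqref{restrict} it contains $\cF$, and equals $\cF$ on $\Af^2$.\par
Lemma~\ref{ulrich} now gives a resolution \eqref{linres} of $\cC$. Setting $z=1$ gives a
linear presentation $L$ of $P$ of size $N$, which proves \eqref{gluei}.\par
For \eqref{glueii}, choose a basis of $H^0(\cC)$ that begins with the standard basis of
$H^0(\cP)=k^m$. Let $\pi:S^m\to\coker P$ be the projection. The resulting surjection
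$S^N\to\coker P$ has kernel $LS^N$, and has the form $(\pi,\pi G)$ for an
$m\times(N-m)$ matrix $G$ over $S$. So it equals $(\pi,0)\circ U$, where
\begin{equation*}
U=\begin{pmatrix}I_m&G\\0&I_{N-m}\end{pmatrix}.
\end{equation*}
The columns of $UL$ and those of $\diag(P,I_{N-m})$ are thus two bases of the free module
$\ker(\pi,0)$. They differ by some $V\in\mathrm{GL}_N(S)$, which gives \eqref{deflin}.
\end{proof}

We can now prove the main result. Recall that $n=md$ when all columns have degree $d$.

\begin{theorem}\label{main}
Let $k$ be an infinite field, and let $P$ be as in Definition~\ref{setup}, with
$\delta\ne0$.
\begin{enumerate}[i.]
\item\label{maini} $P$ has a linearization over $k$ of size $n+g(d-1)$. In particular, if
$\delta$ is squarefree, it has one of size $n+d-1$.
\item\label{mainii} If $\delta$ is squarefree, the least size of a linear presentation of
$P$ over $k$ is
\begin{equation}\label{formula}
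n+\min_D\,w(\cP(D)),
\end{equation}
where $D$ runs over the divisors on $C$ supported on $C\cap\ell$.
\item\label{mainiii} If $\delta$ is irreducible over $k$, the least size of a linearization
of $P$ over $k$ is
\begin{equation}
n+d-1.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Part \eqref{maini} is Proposition~\ref{glue}\eqref{glueii} for $\cF=\cP$, together with
Lemma~\ref{completions}\eqref{compi}. For \eqref{mainii}, Proposition~\ref{lower} and
Lemma~\ref{completions}\eqref{compii} show that \eqref{formula} is a lower bound. Each
$\cP(D)$ has a twist $\cF$ with $\alpha(\cF)=0$, and $H^0(\cF|_\ell)$ is the cyclic module
$k[t]/(\delta(t,1))$. So Proposition~\ref{glue}\eqref{gluei} shows that the bound is
attained. If $\delta$ is irreducible, every completion has width $d-1$ by
Lemma~\ref{completions}. Then \eqref{mainiii} follows from \eqref{maini} and
\eqref{mainii}.
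\end{proof}

\begin{example}\label{quadratic}
Let every $d_j=2$, and let $g=1$. Here a pencil of size $2m+1$ can be written down
directly. The coefficient of $t^2$ in $P_\infty(t,1)$ is invertible, as $y\nmid\delta$. So
each element of $Q=\coker P_\infty(t,1)$ is represented by a unique column of degree at
most one. Apply Lemma~\ref{nested} to a generator $\sigma$ and to $H_0=k^m$, obtaining
$u_1,\ldots,u_m$, and put $v=\sigma/\prod(t-u_j)$. Then $v,tv,\ldots,t^{m-1}v$ is a basis
of $Q/k^m$.\par
For $0\le i\le m$ let $b_i$ be the column of linear forms in $x,y$ that represents $t^iv$,
and let $B=(b_0,\ldots,b_m)$. Let $J_m$ be the $(m+1)\times m$ matrix with $x$ on the
diagonal and $-y$ just below it. The columns $xb_{i-1}-yb_i$ of $BJ_m$ vanish in $Q$, so
$BJ_m=P_\infty\Gamma$ for a constant matrix $\Gamma$. Comparing the coefficients of $x^2$
shows that $\Gamma$ is invertible. Then
\begin{equation}\label{pencil}
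L=\begin{pmatrix}P-P_\infty&B\\-J_m\Gamma^{-1}&I_{m+1}\end{pmatrix}
\end{equation}
has Schur complement $P$, and is a linearization. The same inner size $m+1$ occurs in the
factorization of positive semidefinite matrices of real binary forms \cite{BPSV}.
\end{example}

\begin{example}
Let $k=\mathbb Q$ and $m=d=2$, let
\begin{equation*}
P_\infty=\begin{pmatrix}x^2&-2y^2\\-y^2&x^2\end{pmatrix},\qquad\delta=x^4-2y^4,
\end{equation*}
and let the lower terms of $P$ be arbitrary. Then $Q=k[t]/(t^4-2)$, and $k^2$ is the span
of $1,t^2$. For $v=1+t^3$ the elements $v,tv$ give a basis of $Q/k^2$, and the method of
Example~\ref{quadratic} yields
\begin{equation*}
P_\infty=\begin{pmatrix}y&x+2y&2x\\x&0&y\end{pmatrix}
\begin{pmatrix}0&x\\x&-y\\-y&0\end{pmatrix}.
\end{equation*}
So $P$ has a linearization of size $5$, where the constructions of \cite{MP,BDDHP} have
size $6$. As $\delta$ is irreducible, there is none of size $4$ over $\mathbb Q$.
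\end{example}

\section{Dependence on the ground field}\label{fields}

When $\delta$ factors, there are completions other than the twists of $\cP$, and they may
have smaller width. We bound the width by the degrees of the factors
(Theorem~\ref{factors}). We then show that for the generic $P$ radicals do not produce any
factors (Theorem~\ref{generic}).

\begin{theorem}\label{factors}
Suppose that $\delta$ is squarefree, and that its irreducible factors over $k$ have degree at
most $e$. Then $P$ has a linearization over $k$ of size at most $n+\min\{d,e\}-1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}\eqref{maini} it suffices to prove the bound $n+e-1$. Consider the
effective divisors $D$ supported on $C\cap\ell$ for which $H^0(\cP(D)(-1))=0$. The zero
divisor is one. Their degrees are bounded, because
$\chi(\cP(D)(-1))=\chi(\cP(-1))+\deg D$. Take a maximal such $D$, and put $\cF=\cP(D)$. Then
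$\cF\supset\cP$ and $\alpha(\cF)=0$.\par
Let $p\in C\cap\ell$. By maximality $\cF(p)(-1)$ has a nonzero section. It is not a section
of $\cF(-1)$, so it generates the stalk at $p$. Its product with $z$ is a section of $\cF$
whose restriction to $\ell$ is nonzero at $p$, and zero at the other points of $C\cap\ell$.
The residue field at $p$ is spanned over $k$ by $1,t,\ldots,t^{e-1}$. Multiplying these
sections by forms in $x,y$, we find that
\begin{equation*}
H^0(\cF(i))\to H^0(\cF(i)|_\ell)
\end{equation*}
is onto for every $i\ge e-1$. So $H^1(\cF(i-1))\to H^1(\cF(i))$ is injective for all these
$i$, and Serre vanishing gives $H^1(\cF(e-2))=0$. Thus $w(\cF)\le e-1$, and
Proposition~\ref{glue}\eqref{glueii} applies with $\gamma=1$.
\end{proof}

For $d=2$, the first part of the next result also follows from the classical factorization
into linear factors of a matrix polynomial in one variable with distinct eigenvalues
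\cite{GLR}.

\begin{corollary}\label{realcomplex}
Suppose that $\delta$ is squarefree.
\begin{enumerate}[i.]
\item If $\delta$ splits into linear factors over $k$, for instance if $k=\mathbb C$, the
least size of a linearization of $P$ is $n$.
\item If $k=\mathbb R$, the least size is $n$ or $n+1$. It is $n+1$ when $\delta$ has no real
linear factor and $\sum_j\binom{d_j}{2}$ is odd.
\end{enumerate}
\end{corollary}
\begin{proof}
The size is at least $n=\deg\det P$, and Theorem~\ref{factors} gives the upper bounds. In the
last case every point of $C\cap\ell$ has degree two, so $n$ and every $\deg D$ are even. By
\eqref{resP},
\begin{equation*}
\chi(\cP(D)(i-1))=-\sum_j\binom{d_j}{2}+\deg D+in,
\end{equation*}
which is odd for all $D$ and $i$. A sheaf of width zero has a twist with no cohomology. So no
completion has width zero, and Theorem~\ref{main}\eqref{mainii} excludes the size $n$.
\end{proof}

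\begin{theorem}\label{generic}
Let $k_0$ be a field of characteristic zero. Let $P$ be the matrix with column degrees
$d_1,\ldots,d_m$ whose coefficients are independent indeterminates, and let $K$ be the field
that they generate over $k_0$. The least size of a linearization of $P$ over $K$ is $n+d-1$.
If $n\ge5$, the same is true over every extension of $K$ by radicals.
\end{theorem}
\begin{proof}
Specialize $P_\infty$ as follows. For $i<m$, let row $i$ have $x^{d_i}$ in column $i$, have
$-y^{d_{i+1}}$ in column $i+1$, and be zero elsewhere. Let the last row consist of forms $h_j$
of degree $d_j$. The determinant is
\begin{equation*}
\sum_{j=1}^mh_j\,x^{d_1+\cdots+d_{j-1}}\,y^{d_{j+1}+\cdots+d_m},
\end{equation*}
and every binary form of degree $n$ can be written in this way. So $\delta(t,1)$ specializes to
the generic polynomial of degree $n$, and its Galois group over $K$ is the symmetric group
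$\mathfrak S_n$. In particular $\delta$ is irreducible over $K$.\par
An extension by radicals lies in a Galois extension $K'/K$ with solvable group. The Galois group
of $\delta(t,1)$ over $K'$ is a normal subgroup of $\mathfrak S_n$ with solvable quotient. For
$n\ge5$ it contains the alternating group, so $\delta$ is irreducible over $K'$ and over each
intermediate field. Both assertions now follow from Theorem~\ref{main}\eqref{mainiii}.
\end{proof}

\begin{remark}{\sc Eigenvalue problems and uniform linearizations.}\label{limits}
A general two-parameter eigenvalue problem with two $m\times m$ equations of degree $d$ has
$(md)^2$ eigenvalues. With the pencils of Theorem~\ref{main}, the associated ordinary eigenvalue
problem has size $(md+d-1)^2$ in place of $(2d-1)^2m^2$. The ratio of this size to the number of
eigenvalues is less than $(1+1/m)^2$. We make no claim about numerical stability.\par
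The lower bound concerns pencils with the same cokernel as $P$, and equality of determinants is
a weaker condition. For example, $1-x^2-y^2$ is the determinant of a real pencil of size two,
while by Corollary~\ref{realcomplex} its real linearizations have size at least three.\par
The pencils of \cite{MP,BDDHP} are \emph{uniform}: their entries are affine-linear in the
coefficients of $P$. Theorem~\ref{generic} shows that a uniform linearization has size at least
$md+d-1$. For $m,d\ge2$ we do not know the least size in this class. It is not always $(2d-1)m$.
Indeed, let $d=2$. Right multiplication by $J_2$ is a bijection from triples of binary linear
forms to pairs of binary quadrics: both spaces have dimension six, and the left kernel of $J_2$ is
generated by $(y^2,xy,x^2)$. Let $J$ be the direct sum of $\lfloor m/2\rfloor$ copies of $J_2$ and,
for odd $m$, one copy of $J_1$. Then $P_\infty=BJ$ for a matrix $B$ of linear forms that depends
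linearly on $P_\infty$. With $J$ in place of $J_m\Gamma^{-1}$, and an identity block of matching
size, \eqref{pencil} becomes a uniform linearization of size $\lceil5m/2\rceil$.
\end{remark}

\end{document}
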